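# A short proof of the equivariant Alexander and Markov theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merz proved that every strongly involutive link is the equivariant closure of a pair of palindromic braids, and found moves relating any two such pairs. We give a short proof of both results, with the same moves, in the PL and smooth categories. A polygonal link is braided by coning short pieces of it to the braid axis. Independence of the choices and invariance under isotopy both reduce to one computation with two points in a disc.

## 1. The theorem

Write $S^3=(\mathbb C\times\mathbb R)\cup\{\infty\}$, with coordinates $(u,z)$ and $u=re^{i\theta}$. Put
$$\tau(u,z)=(\bar u,-z),\qquad A=\operatorname{Fix}\tau,\qquad Z=\{0\}\times\mathbb R .$$
The line $Z$ will be the braid axis. An oriented link is *symmetric* if $\tau$ maps it to itself and reverses its orientation. Components may be exchanged. Every orientation-preserving involution of $S^3$ with fixed points is conjugate to $\tau$ [Wa], so symmetric links represent all strongly involutive links.

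Two symmetric links are *Sakuma equivalent* if an orientation-preserving homeomorphism commuting with $\tau$ carries one to the other. They are *equivariantly isotopic* if an ambient isotopy commuting with $\tau$ does so. Links and maps are either all PL or all smooth.

For a braid $\gamma$, let $\bar\gamma$ be its word in the Artin generators read backwards, and let $\gamma^+$ be its image under $\sigma_i\mapsto\sigma_{i+1}$. Call $\gamma$ *palindromic* if $\bar\gamma=\gamma$. Below, $\Delta$ is a possibly empty product of letters $\sigma_j^{\pm1}$ whose indices differ pairwise by at least two. The moves on pairs of palindromic $n$-braids are:

- **(C)** $(\alpha,\beta)\to(\gamma\alpha\bar\gamma,\ \bar\gamma^{-1}\beta\gamma^{-1})$.
- **(S)** $(\gamma\Delta\bar\gamma,\beta)\to(\gamma^+\Delta^+\sigma_1^{\pm1}\bar\gamma^+,\ \beta^+)$ in $B_{n+1}$, if $\sigma_1$ does not occur in $\Delta$.
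- **(E)** $(\gamma\Delta\bar\gamma,\beta)\to(\gamma\Delta\sigma_n^{\pm1}\bar\gamma,\ \beta)$ in $B_{n+1}$, if $\sigma_{n-1}$ does not occur in $\Delta$.
- **(D)** $(\alpha,\beta)\to(\sigma_1^{\epsilon}\alpha^{++},\ \sigma_2^{\eta}\sigma_1^{-\epsilon}\beta^{++}\sigma_2^{\eta})$ in $B_{n+2}$, with $\epsilon,\eta=\pm1$.

Moves (S) and (E) may also be applied to the second entry. These are the equivariant conjugation, the two stabilizations on a fixed point, and the double stabilization of [Me], with evident misprints of the arXiv version corrected. The equivariant closure of $(\alpha,\beta)$, a symmetric form of the closure of $\alpha\beta$, is recalled in §2.

**Theorem (Merz).**

1. *The equivariant closure is well defined up to equivariant isotopy.*
2. *Every symmetric link is equivariantly isotopic to an equivariant closure.*
3. *Two pairs have equivariantly isotopic closures if and only if they are related by* (C), (S), (E), (D) *and their inverses. The same holds for Sakuma equivalence if one adds the move $(\alpha,\beta)\to(\beta,\alpha)$.*

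**Previous work.** The only proof I know is in Merz's 60-page paper [Me]. It adapts Birman's proof [Bi] of Markov's theorem, and lowers the number of negative edges along a sequence of seven kinds of polygonal moves by case analysis. It also uses the classification of involutions of handlebodies, Deloup's theorem on palindromes [De], and a result of Lobb and Watson [LW].

Couture and Perron [CP, Co] had obtained closely related results for divides. Equivariant Reidemeister moves are treated in [LW, BDMS] and symmetric grid moves in [Fr]. None of these results is used here, nor is the classical Markov theorem.

**What is new.** The contribution is the proof.

- Part 1 takes a few lines of Smith theory.
- The case analysis is replaced by one local computation (Lemma 3), a short induction (Proposition 7) and a continuity argument (Proposition 8).
- The fixed points are dealt with once, at the end. This gives a slightly sharper conclusion for equivariantly isotopic closures: after suitable moves (C), (S), (E) on one pair, only (C) and (D)$^{\pm1}$ are needed.

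Our teeth descend from Alexander's trick [Al] and the sawteeth of [Bi, Me]. Reading a braid from an arc presentation is standard [Cr, NT]. The plan of showing that a braiding process is independent of its choices is that of [Mo, LR].

Besides [Wa], we quote two theorems.

- The configuration space of $n$ unordered points in an open disc is aspherical [FN].
- The fixed set of a smooth involution of a contractible manifold is $\mathbb Z/2$-acyclic, and hence nonempty and connected (Smith; see [Br, Ch. III]).

We also use equivariant isotopy extension and the usual approximations. A *polygonal isotopy* is a continuous motion of the vertices after subdivision. Rounding corners and inscribing fine polygons, both done symmetrically, convert polygonal isotopies into smooth ones and back. They preserve the braid isotopy class of a closed braid.

## 2. Symmetric closed braids

The *page* at angle $\theta$ is $\{(re^{i\theta},z):r\ge0\}$. Identify each page with the half-plane $\Pi=\{\operatorname{Re}w\ge0\}$ by $w=r+iz$. Then $\tau$ acts by $(\theta,w)\mapsto(-\theta,\kappa w)$, where $\kappa$ is complex conjugation.

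Let $X$ be the space of $n$-point subsets of $\operatorname{int}\Pi$, and let $R\subset X$ be the fixed set of $\kappa$. With base point $*=\{1,\dots,n\}$ we have $\pi_1X=B_n$ and $\kappa\sigma_i=\sigma_i^{-1}$. Thus $\bar\gamma=(\kappa\gamma)^{-1}$.

A symmetric closed braid about $Z$ is a loop $\omega$ in $X$ with $\omega(-\theta)=\kappa\omega(\theta)$. It is determined by its *half-braid*, the path $\omega|_{[0,\pi]}$, whose ends lie in $R$. Symmetric braid isotopy corresponds to homotopy of half-braids with the ends free to move in $R$. We call the moving points *particles*. We allow them to touch $\partial\Pi$, since a translation to the right removes such contacts.

For a path $h$ from $*$ to $R$, the braid $d(h)=h\cdot(\kappa h)^{-1}$ is palindromic.

**Lemma 1.** *Every palindromic braid $\alpha$ equals $d(h)$ for some $h$. This $h$ is unique up to homotopy with its endpoint moving in $R$.*

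*Proof.* Regard the contractible universal cover of $X$ as the space of homotopy classes of paths from $*$. The map $[h]\mapsto[\alpha\cdot\kappa h]$ is a smooth lift of $\kappa$. It is an involution because $\alpha\cdot\kappa\alpha=1$. Its fixed points are exactly the classes $[h]$ that end in $R$ and satisfy $d(h)=\alpha$. By Smith's theorem they form a nonempty connected submanifold. ∎

The *equivariant closure* of $(\alpha,\beta)$ is the closed braid with half-braid $h_0^{-1}h_1$, where $d(\kappa h_0)=\alpha$ and $d(h_1)=\beta$. It consists of symmetric representatives of $\alpha$ over $[-\pi/2,\pi/2]$ and of $\beta$ over $[\pi/2,3\pi/2]$. Lemma 1 proves part 1 of the Theorem.

Every half-braid is homotopic to one with midpoint $*$. During a homotopy between two such half-braids, the midpoint traces a loop. The effect is to replace $h_0,h_1$ by $gh_0,gh_1$ for some $g\in B_n$, which is (C) with $\gamma=\kappa g$. Hence **homotopy classes of half-braids are the same as pairs modulo (C).**

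### The moves (S) and (E)

The real points of $\omega(0)$ and $\omega(\pi)$ are the fixed points of the link on the positive and negative halves of $A$. Move $\omega(0)$ within $R$ until its real points and conjugate pairs have distinct real parts. Turning each pair through a right angle then shows that $\alpha=\gamma\Delta\bar\gamma$, with one letter of $\Delta$ for each pair.

The pairs can all be placed to the right of the real points, or all to the left. The same applies to $\omega(\pi)$. So on either half of $A$, move (S) is available at the fixed point nearest $0$, and (E) at the fixed point nearest $\infty$.

After (C) we may take $\gamma=1$. In the diagram on the sphere $\{z=0\}\cup\{\infty\}$, moves (S) and (E) are then symmetric Reidemeister I moves. They push that fixed point through $0$ and through $\infty$, respectively. A local model for (S), with $s$ decreasing through zero, is
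$$t\longmapsto\big(t^2+s+it(t^2+2s),\ \pm t\big). \tag{1}$$
The tangent at the fixed point is $(2is,\pm1)$. It passes through the vertical once, pointing up or down according to the sign chosen in (S).

### The move (D)

Let $c\in\partial\Pi\setminus\{0\}$, and let $\omega$ be a half-braid avoiding $c$ and $\kappa c$. Add stationary particles at these two points. At some time $\theta_0\in(0,\pi)$, insert a half twist of either sign along an arc that joins $c$ to a point of $\omega(\theta_0)$ and avoids the other particles. Call this a *double stabilization*.

**Lemma 2.** *Up to* (C), *double stabilizations are exactly the moves* (D). *They preserve the equivariant isotopy class.*

*Proof.* Push $\omega$ and the arc off $\partial\Pi$, keeping $c$ and $\kappa c$ fixed. An isotopy of $\Pi$ relative to its boundary carries $\omega(\theta_0)$ to $*$ and the arc to the segment $[c,1]$. By inserting this motion and its inverse, we may assume that $\theta_0=\pi/2$, that $\omega(\theta_0)=*$, and that the arc is $[c,1]$.

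Just before the half twist, move $\kappa c$ and $c$ by a quarter turn to two small positive real points, with $c$ the larger. Just afterwards, move the pair back. The half twist becomes $\sigma_2^\eta$. On doubling, the two quarter turns give $\sigma_1^\epsilon$ and $\sigma_1^{-\epsilon}$, where $\epsilon$ depends on the sign of $\operatorname{Im}c$. This is formula (D), and every instance of (D) arises in this way.

The two added strands are small meridians of $Z$. They bound disjoint discs exchanged by $\tau$, and are joined to the old link by half-twisted bands near the pages $\pm\theta_0$. Shrinking the discs and bands symmetrically recovers the old link. ∎

Rotation by $\pi$ about $Z$ commutes with $\tau$, reverses $A$, and exchanges $\alpha$ and $\beta$. This completes the proof of both "if" statements in part 3.

From now on, the *class* of a half-braid means its equivalence class under homotopy and double stabilization, that is, under (C) and (D).

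## 3. Combs

A *polygon* is a symmetric polygonal link $L\subset\mathbb R^3$ whose vertex set is $\tau$-invariant and misses $A$. Its fixed points are the midpoints of its *invariant edges* $[p,\tau p]$. Square brackets around points denote convex hulls.

An oriented segment $pq$ is *positive*, *negative* or *flat* as $\operatorname{Im}(\bar u_pu_q)$ is positive, negative or zero. The line of a non-flat segment is skew to $Z$. Put $H=\{\operatorname{Im}u\ge0\}$, and let $e_1,\dots,e_m$ be the nondegenerate segments in which the non-flat edges meet $H$.

A *tooth* is a triangle $[p,q,c]$ that meets $L$ exactly in its *base* $[p,q]$. The base is a subsegment of an edge, and the *tip* $c$ lies in $Z\setminus\{0\}$. The sides $[p,c]$ and $[q,c]$ are its *legs*. An edge crossing $Z$ at $c\neq0$ counts as a degenerate tooth with tip $c$.

A finite $\tau$-invariant family of teeth is *admissible* if the tips are distinct and any two teeth meet only in points of $L$. Each member then meets $A$ at most in its base, because a point of $A$ on a tooth also lies on its $\tau$-image. A *comb* is an admissible family whose bases subdivide $L$.

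All modifications below are made symmetrically. We need two elementary facts.

**(F1)** *A comb remains a comb when the vertices of $L$, the subdivision points and the tips move slightly.*

Indeed, disjoint compact sets stay disjoint. Two triangles meeting only at a common vertex span disjoint compact sets of directions there, and this also persists.

**(F2)** *Two teeth based in $e_j\cup\tau e_j$, with distinct tips and each meeting $A$ at most in its base, meet only in points of $L$.*

If both are based in $e_j$, or both in $\tau e_j$, they lie in different planes through that segment. Otherwise they lie on opposite sides of $\partial H$. The segment $e_j$ meets $\partial H$ in at most one point $p$. So the teeth meet $\partial H$ only in their tips, or in legs starting at $p$ and at $\tau p$. If $p\ne\tau p$, these legs lie on opposite sides of $A$. If $p=\tau p$, they meet only at $p$.

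### The braid of a comb

Let $K$ be a comb with no base contained in a page. For each tooth $[p,q,c]$, with $pq$ oriented along $L$, move $c$ slightly to a point $c^*$ in the page bisecting the counterclockwise angle from $\theta(p)$ to $\theta(q)$. Then $pc^*$ and $c^*q$ are positive. Replacing every base by these two edges gives a symmetric closed braid $L_K$.

As in (F1), the triangles $[p,q,c^*]$ meet one another only at subdivision points. Hence $L_K$ is equivariantly isotopic to $L$. If all edges of $L$ are positive, sliding each $c^*$ to the midpoint of its base is a braid isotopy from $L_K$ to $L$.

Write $\mu(K)$ for the class of $L_K$. It is constant in continuous families of such combs.

When $c^*$ is very close to $c$, the edge $pc^*$ follows the leg $[p,c]$ while $\theta$ hardly changes, and then stays near $c$. So, up to homotopy, $L_K$ has the following description.

> A particle rests at the tip of $[p,q,c]$ while $\theta$ runs counterclockwise from $\theta(p)$ to $\theta(q)$. At the angle of each subdivision point, a particle *hops* from the preceding tip to the following tip, along the two legs at that point.

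Simultaneous hops follow disjoint arcs, so they commute. The half-braid contains the second halves of the hops at $\theta=0$ and the first halves of those at $\theta=\pi$.

**Lemma 3 (collapsing a tooth).** *Let $K_s$, $0\le s\le1$, be a continuous family of combs on polygons whose invariant edges are positive. Suppose no base lies in a page, except that at $s=0$ the bases of one pair $T,\tau T$ do. These two bases are allowed to shrink to points. Let $\omega_0$ be the half-braid described by $K_0$ with the tips of $T$ and $\tau T$ skipped, so that the particle passes directly along their bases. Then $\mu(K_s)$ is the class of $\omega_0$ for all $s>0$.*

*Proof.* We may take $s$ small.

Suppose first that the base of $T$ shrinks to a fixed point $p$, say in page $0$. Name the two teeth so that $T$ follows $p$. Let $c$ be its tip and $b$ the next tip. The base is positive, so the half-braid begins with $p\to c\to b$ where $\omega_0$ has $p\to b$. These are homotopic. In page $\pi$ the same argument applies at the end of the half-braid.

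In all other cases, let $c$ be the tip of $T$, and let $a$ and $b$ be the preceding and following tips. Let $U\subset\Pi$ be a thin disc neighbourhood of the limit of $T$ together with the adjoining legs to $a$ and $b$. At nearby angles, only the two hops $a\to c$ and $c\to b$ involve $U$. We may therefore shift these hops slightly away from the angles $0$ and $\pi$. Exchanging $T$ and $\tau T$ if necessary, we may assume they occur in $(0,\pi)$.

If the base of $T$ is positive, the motion in $U$ is $a\to c$ followed by $c\to b$. This is homotopic to the hop $a\to b$ of $\omega_0$.

If the base is negative, the motion is $c\to b$ followed by $a\to c$. There are particles at $c$ and $\kappa c$ throughout the rest of the half-braid. The loop
$$c\to b,\qquad a\to c,\qquad b\to a$$
exchanges two particles using the three arms of a Y. It is therefore a half twist in $U$. So our motion is a half twist between $a$ and $c$, followed by $a\to b$. This is a double stabilization of $\omega_0$. ∎

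Call a polygon *good* if it has no flat edges and its invariant edges are positive.

**Lemma 4.** *If $K,K'$ are combs on a good polygon and $K\cup K'$ is admissible, then $\mu(K)=\mu(K')$.*

*Proof.* Move the tips of $K'$ slightly so that the combs share no tooth. The union stays admissible, because teeth on one edge with different tips lie in different planes.

Let a point $p$ sweep through $e_1,\dots,e_m$ in turn, while $\tau p$ sweeps through their images. Use $K'$ over the swept part and $K$ over the rest, truncating the teeth at $p$ and $\tau p$. This gives a family of combs from $K$ to $K'$. It varies continuously, except that finitely often a pair of bases shrinks to points or grows from points. Lemma 3 applies on each side of these events. ∎

## 4. Existence of combs and independence of choices

The following planar lemma resembles one in [Me, §5].

**Lemma 5.** *Let $F_1,\dots,F_k\subset\Pi$, $k\ge1$, be compact convex sets. Suppose that $F_i\cap\partial\Pi=\{c_i\}$, with the $c_i$ distinct, and that*

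$(*)$ *for each $q\in F_i$, the half-open segment $(q,c_i]$ meets no other $F_j$.*

*If $p\in\operatorname{int}\Pi$ lies in none of the sets, then some $[p,c_i]$ misses every $F_j$ with $j\ne i$.*

*Proof.* Number the $c_i$ in order along $\partial\Pi$, and suppose the conclusion fails. Let $q_i$ be the first point of $[p,c_i]$ in $\bigcup F_j$. By $(*)$ it lies in some $F_{g(i)}$ with $g(i)\ne i$. Since $g(1)>1$ and $g(k)<k$, there is an $i$ with $g(i)\ge i+1$ and $g(i+1)\le i$.

The segment $(q_i,c_{g(i)}]$ meets $[p,c_{i+1}]$. It does so strictly beyond $q_{i+1}$, by the choice of $q_{i+1}$ and $(*)$. Likewise $(q_{i+1},c_{g(i+1)}]$ meets $[p,c_i]$ strictly beyond $q_i$. The two segments therefore cross inside the triangle $[p,c_i,c_{i+1}]$. This contradicts $(*)$. ∎

**Lemma 6.**

(a) *Let $L$ have no flat edges. Any admissible family whose bases have union $\bigcup_{i<j}(e_i\cup\tau e_i)$ can be enlarged admissibly by teeth whose bases subdivide $e_j\cup\tau e_j$. In particular, $L$ has a comb.*

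(b) *Suppose the only flat edges of $L$ are one pair $e\ne\tau e$, not contained in $\partial H$. Then $L$ has a comb in which $e$ is a base.*

*Proof.* (a) It suffices to find, for each $p\in e_j$, a neighbourhood $N$ of $p$ in $e_j$ and an open set of tips $c$ with the following property: the cone from $c$ over $N$ meets $L$, $A$ and the existing teeth only in points of $N$. Compactness then gives a subdivision of $e_j$. We choose its tips generically, add the $\tau$-images, and apply (F2).

*Case 1: $p$ lies on no existing tooth.* The teeth that meet the interior of the page of $p$ cut it in segments $F_i$ satisfying $(*)$. Take $c_i$ from Lemma 5. The set $F_i$ lies on one side of the line $pc_i$, or in that line. So for $c$ close to $c_i$ on a suitable side, $[p,c]$ misses all the $F_j$. If there are no $F_i$, any $c$ will do.

If $p\in\partial H$, say with $z(p)\ge0$, apply this only to the $F_i$ with tips above $0$, and choose $c$ above $0$. The other $F_i$ lie in $\{z\le0\}$, so $(p,c]$ misses both them and $A$.

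Now discard finitely many values of $c$. We can thereby ensure that $c$ is a new tip and that $(p,c]$ misses $L$. If $p$ is a corner, we also ensure that $c$ is off the plane of its two edges. Any small $N$ then works.

*Case 2: $p$ is an endpoint of $e_j$ lying on existing teeth.* These teeth are based on the adjoining segment $e'$, and lie in distinct half-planes bounded by its line. Choose the one whose half-plane makes the smallest dihedral angle with the half-plane containing $e_j$. Take $c$ close to its tip, on the side towards $e_j$. Either side will do if the angle is zero or if $e_j$ and $e'$ are collinear.

Outside its base, the new cone lies in open half-planes containing none of the teeth at $p$. For small $N$ it is also close to an existing leg. So it avoids the other teeth, $A$, and the rest of $L$.

(b) If $e$ crosses $Z$, use $e$ itself as a tooth.

Otherwise $e$ lies in a page $P$, which meets the rest of $L$ in finitely many points. The line of $e$ meets $Z$ at a point $c_0$, possibly at infinity. Take $c\neq0,c_0$ close to $c_0$. Then no line joining $c$ to a point of $(L\cap P)\setminus e$ meets $e$. Use the cone from $c$ over $e$ as a tooth. Its $\tau$-image lies in a different page.

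Starting with this pair of teeth, proceed as in (a). In Case 1 one of the $F_i$ may now be a triangle. By the choice of its tip, it still lies on one side of the line $pc_i$. In Case 2 the segment $e'$ may be flat. The new cone meets the plane through $Z$ and $e'$ only in its leg at $p$, so we place that leg just outside the tooth on $e'$. ∎

Every symmetric link is equivariantly isotopic to a polygon without flat edges: slide it off $\infty$, approximate it by a polygon, and perturb. Lemma 6(a) and the construction of $L_K$ now prove **part 2 of the Theorem**.

**Proposition 7.** *All combs on a good polygon $L$ have the same class, which we denote by $\mu(L)$.*

*Proof.* If a base crosses $\partial H$, cut it there and give its two halves new tips close to the old one. By Lemma 4 the class is unchanged. So it suffices to consider combs $K=(K_1,\dots,K_m)$, where $K_j$ consists of the teeth over $e_j\cup\tau e_j$.

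We show by downward induction on $j$ that $\mu(K)=\mu(K')$ whenever $K_i=K_i'$ for all $i<j$. This is trivial for $j=m+1$.

For $j\le m$, move the tips of $K'_j$ slightly so that they differ from those of $K_j$. By (F2), the family $K_1\cup\dots\cup K_j\cup K_j'$ is admissible. By Lemma 6(a), extend it by a family $J$ of teeth subdividing the remaining segments. Then
$$\mu(K)=\mu(K_1,\dots,K_{j-1},K_j,J)=\mu(K_1,\dots,K_{j-1},K_j',J)=\mu(K').$$
The middle equality is Lemma 4. The other two are the induction hypothesis. ∎

**Proposition 8.** *Let $L_t$, $0\le t\le1$, be a continuous family of polygons whose invariant edges are always positive. If $L_0$ and $L_1$ are closed braids, then their pairs are related by* (C) *and* (D)$^{\pm1}$.

*Proof.* Take one vertex from each $\tau$-orbit as coordinates. The polygons in question form an open subset of a Euclidean space. Flatness of a non-invariant edge defines an irreducible quadric, and different pairs of edges give different quadrics. Containment of such an edge in $\partial H$ has codimension two. After a perturbation, $L_t$ is therefore good except at finitely many times, when it is as in Lemma 6(b).

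At any time $t_0$, Lemma 6 gives a comb. By (F1) it extends to a continuous family $K_t$ for $t$ near $t_0$. If no base of $K_{t_0}$ lies in a page, then $\mu(K_t)$ is constant. This includes the case of an edge crossing $Z$. Otherwise Lemma 3 shows that $\mu(K_t)$ has the same value on both sides of $t_0$.

By Proposition 7, $\mu(L_t)$ is thus the same at all good times. For a closed braid it is the class of that braid, as noted in §3. ∎

## 5. Completion of the proof

It remains to produce an isotopy to which Proposition 8 applies. Use the coordinates $x=\operatorname{Re}u$ and $v=\operatorname{Im}u+iz$, in which $\tau(x,v)=(x,-v)$. The next lemma is the usual shrinking argument (compare [BZ, Proposition 1.10]).

**Lemma 9.** *Let $f$ be a diffeomorphism or PL homeomorphism of $\mathbb R^3$ that commutes with $\tau$ and preserves the orientations of $\mathbb R^3$ and $A$. Then each symmetric link $L\subset\mathbb R^3$ is joined to $f(L)$ by a smooth, respectively polygonal, isotopy through symmetric links in $\mathbb R^3$.*

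*Proof.* Translations along $A$ are harmless, so assume $f(0)=0$. In the smooth case, the maps $p\mapsto f(tp)/t$ join $f$ to its derivative at $0$. This derivative lies in the connected group $\mathbb R_{>0}\times GL_2^+(\mathbb R)$.

In the PL case, take a triangulation on which $f$ is simplexwise affine and in which $A$ is a subcomplex. We may assume $0$ is interior to an edge. Near $0$,
$$f(x,v)=(\lambda x+\ell(v),\,g(v)).$$
Here $\lambda>0$, the function $\ell$ is even, and $g$ is an odd orientation-preserving homeomorphism. Both $\ell$ and $g$ are linear on the sectors of a symmetric fan, with generators $v_i$. Deform $\lambda$ to $1$ and $\ell$ to $0$. Deform each $g(v_i)$ to $v_i$ by interpolating moduli and increasing lifts of the arguments. For small $\varepsilon$, this gives a polygonal isotopy from $f(\varepsilon L)$ to $\varepsilon L$.

Homothety joins $\varepsilon L$ to $L$, so we need only join $f(\varepsilon L)$ to $f(L)$. Make the fixed points vertices. Moving one orbit of vertices at a time, by small generic amounts, replaces the homothety by triangle moves, each made together with its $\tau$-image. Such a move exchanges $[p,q]\cup[q,q']$ with $[p,q']$. When a fixed point moves, it instead exchanges $[p,q]$ with $[p,q']$, where $[q,q']\subset A$.

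Subdivide the triangle so that $f$ is affine on each piece, and cut it along the rays from $p$ through all vertices of the subdivision. This reduces us to a triangle divided into convex cells by non-crossing cuts from $[p,q]$ to $[p,q']$, with $f$ affine on each cell. In the fixed case, name $q$ and $q'$ so that no cut ends at $q$. Move the link across one cell at a time, starting at $[q,q']$. The image under $f$ of each step moves an arc across a convex planar cell, and so is a polygonal isotopy. ∎

*Proof of "only if" in part 3.* Let $L,L'$ be equivariant closures, and let $f$ be an orientation-preserving equivariant homeomorphism with $f(L)=L'$. If $f$ reverses $A$, compose it with the rotation by $\pi$ about $Z$, which exchanges the entries of the pair of $L'$. This is unnecessary when $f$ comes from an equivariant isotopy. So assume $f$ preserves the orientation of $A$.

**Step 1: fix $\infty$.** Each move on $L'$ is realized by an equivariant ambient isotopy, which we may compose with $f$. Call the components of $A\setminus L'$ *gaps*.

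If there are fixed points, take the one with the largest $x$. If it is negative, push it through $0$ by (S). Then push it through $\infty$ by (E). This moves $\infty$ into the preceding gap. Repeat until $\infty$ and $f(\infty)$ lie in the same gap, and slide along that gap to arrange $f(\infty)=\infty$.

Lemma 9, with corners rounded in the PL case, now gives a smooth isotopy $L_t$ from $L$ to $L'$ through symmetric links in $\mathbb R^3$.

**Step 2: cancel the rotation at the fixed points.** Let $x_1(t)<\dots<x_k(t)$ be the fixed points of $L_t$. The tangent at $x_j(t)$ is parallel to the $v$-plane. Let $\varphi_j(t)$ be a continuous choice of its argument. The link is positive there, meaning $d\theta>0$, exactly when $x_j\cos\varphi_j>0$. So for $t=0,1$ there are integers $m_j(t)$ with
$$|\varphi_j(t)-\pi m_j(t)|<\pi/2,\qquad \operatorname{sign}x_j(t)=(-1)^{m_j(t)}.$$

Prolonging $L_t$ by a braid isotopy does not change the $m_j(1)$. By (1), prolonging it by a move (S) at the $j$-th fixed point changes $m_j(1)$ by $+1$ or $-1$, as we choose. The other integers are unchanged.

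Relative to the link, a move (S) carries $0$ across an adjacent fixed point. Let $0$ walk back and forth, crossing the $j$-th fixed point at least $|m_j(1)-m_j(0)|$ times for every $j$. End the walk with as many fixed points to the left of $0$ as $L$ has. The number of crossings of the $j$-th point then has the parity of $m_j(1)-m_j(0)$. We can therefore choose the signs so that the prolonged isotopy satisfies $m_j(1)=m_j(0)$ for all $j$.

**Step 3: untwist.** Choose a continuous function $a(t)$, with $a(0)=a(1)=0$, such that no $x_j(t)+a(t)$ ever vanishes. This is possible because $0$ lies in corresponding gaps at the two ends. Let $\psi_t$ be the polynomial of degree less than $k$ with
$$\psi_t(x_j(t))=(1-t)\varphi_j(0)+t\varphi_j(1)-\varphi_j(t)\qquad(1\le j\le k).$$
If $k=0$, take $a=\psi_t=0$. Apply to $L_t$ the equivariant diffeomorphism
$$(x,v)\longmapsto\big(x+a(t),\ e^{i\psi_t(x)}v\big).$$
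This is the identity for $t=0,1$. In the new isotopy the $j$-th fixed point keeps its sign, and the argument of its tangent stays within $\pi/2$ of $\pi m_j(0)$. So the link is positive at every fixed point at all times.

Inscribe polygons in this isotopy, using a fine symmetric set of parameter values that omits the fixed points. Their invariant edges are always positive, and the first and last polygons are closed braids. By Proposition 8, the pair of $L$ and the stabilized pair of $L'$ are related by (C) and (D)$^{\pm1}$. This proves part 3, together with the sharper statement in §1. ∎
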